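\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}^3}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[The Neumann problem on the Clifford torus by convexity]
{The Neumann problem inside the Clifford torus in $\mathbb{S}^3$:\\ a proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{subelliptic PDE; Neumann problem; CR Yamabe operator; layer potentials}
\subjclass[2020]{Primary 58J32; Secondary 35R03, 35H20}

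\begin{abstract}
Case, Chen, Wang, Yang and Yung used a single layer potential to solve the Neumann
problem for the CR Yamabe operator on a solid torus in $\mathbb{S}^3$ bounded by the
Clifford torus. Their proof is computer-assisted. We give a short elementary proof, for
smooth and for square-integrable data. Its main estimate comes from the convexity of
positive solutions of $y''=qy$ with $q>0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sph$ be the unit sphere of $\mathbb{C}^2$, with its standard CR structure and the
contact form $\theta=i\overline{\partial}(|\zeta|^2-1)$. The Clifford torus
\[
 \Sigma:=\{(\zeta^1,\zeta^2)\in\Sph\colon|\zeta^1|=|\zeta^2|\}
\]
cuts the sphere into two solid tori, one of which is
\[
 \Omega:=\{(\zeta^1,\zeta^2)\in\Sph\colon|\zeta^1|<|\zeta^2|\}.
\]
This note concerns the Neumann problem
\begin{equation}\label{N}
 \begin{cases}
  Lu=0 & \text{in }\Omega,\\
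  \nabla_\nu u=h & \text{on }\Sigma,
 \end{cases}
\end{equation}
where $L$ is the CR Yamabe operator \eqref{eq:L} and $\nu$ is the horizontal unit normal
pointing into $\Omega$.

Write $G$ for the Green's function of $L$ on $\Sph$, and $d\sigma$ for the measure on
$\Sigma$ defined by $\iota_\nu(\theta\wedge d\theta)$. To a density $f$ on $\Sigma$ one
associates the single layer potential and a singular integral,
\begin{align*}
 \cS f(\zeta)&:=\oint_\Sigma G(\zeta,\eta)f(\eta)\,d\sigma(\eta), &&\zeta\in\Sph,\\
 \cN f(\zeta)&:=\mathrm{p.v.}\oint_\Sigma(\nabla_\nu)_\zeta G(\zeta,\eta)f(\eta)\,d\sigma(\eta),
 &&\zeta\in\Sigma.
\end{align*}
We give a new proof of the main theorem of Case, Chen, Wang, Yang and Yung \cite{CCWYY}.

\begin{Thm}\label{thm:smooth}
For every $h\in C^\infty(\Sigma)$, problem \eqref{N} has exactly one solution $u$ in
$C^\infty(\overline{\Omega})$. The operator $-\frac12I+\cN$ is a bijection of
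$C^\infty(\Sigma)$, and $u=\cS f$ on $\overline{\Omega}$, where
\begin{equation}\label{eq:f}
 f=\Bigl(-\frac12I+\cN\Bigr)^{-1}h.
\end{equation}
\end{Thm}

The difficulty is that $\cN$ is not compact, so the Fredholm argument used on smooth
Euclidean domains \cite{FJR} does not apply. On flag domains in the Heisenberg group,
Orponen and Villa \cite{OV} invert the analogous operator by adapting Verchota's method
of Rellich identities \cite{Verchota}. Citti, Giovannardi and Sire \cite{CGS} use a
reflection argument for the double layer potential in H\"older spaces. The only earlier
proof of Theorem~\ref{thm:smooth} known to us is that of \cite{CCWYY}. There $\cN$ is
written as a convolution on $\Sigma$, and $\|\cN\|_{L^2\to L^2}<\frac12$ is proved by
estimating the Fourier coefficients of its kernel with explicit constants. Several of
these constants, and eleven of the coefficients, are computed by numerical integration.

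We obtain the same norm bound with no numerical work. With it comes the second theorem
of \cite{CCWYY}, which treats $L^2$ data in the Folland--Stein space $S^{1,2}(\Omega)$.
The existence of weak solutions goes back to Nhieu \cite{Nhieu}.

\begin{Thm}\label{thm:weak}
The operator $\cN$ extends to $L^2(\Sigma)$ with norm less than $\frac12$. For every
$h\in L^2(\Sigma)$ there is exactly one $u\in S^{1,2}(\Omega)$ satisfying
\begin{equation}\label{eq:weak}
 \int_\Omega\Bigl(\langle\nabla_bu,\nabla_b\phi\rangle+\frac12u\phi\Bigr)\,\theta\wedge d\theta
 +\oint_\Sigma h\phi\,d\sigma=0\qquad\text{for all }\phi\in C^\infty(\overline{\Omega}).
\end{equation}
It equals $\cS f$, with $f\in L^2(\Sigma)$ as in \eqref{eq:f}.
\end{Thm}

Our proof looks at $\cS f$ on both sides of $\Sigma$. When $f$ is a character of the
torus, $\cS f$ is $f$ times a bounded function $y$ of $x=\log|\zeta^2/\zeta^1|$, and $y$
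solves an equation $y''=qy$ with $q>0$ on each side of $x=0$. The corresponding eigenvalue
of $\cN$ is
\[
 \frac12\,\frac{\lambda_--\lambda_+}{\lambda_-+\lambda_+},
 \qquad\text{where }\lambda_\pm=\mp\frac{y'(0^\pm)}{y(0)}.
\]
Thus we need only know that $\lambda_+$ and $\lambda_-$ are positive and comparable,
uniformly in the character, and this follows from convexity. The same differential
equation gives smoothness up to the boundary and the jump of the normal derivative, so no
singular integral has to be evaluated.

From \cite{CCWYY} we keep the use of Fourier series on $\Sigma$, the oddness of the kernel
of $\cN$, and the aim of proving $\|\cN\|<\frac12$. That paper also separates variables for
the constant character, for a different purpose. Describing the spectrum of such an
operator by comparing the interior with the exterior is an idea of Poincar\'e; see
\cite{KPS}. Our Lemma~\ref{lem:ode} is an elementary instance of the two-sided estimates
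known as Otelbaev inequalities; see \cite{CS}. Apart from textbook analysis, the only
result we use without proof is Geller's formula \eqref{eq:G} for $G$.

Section~\ref{sec:setup} introduces coordinates, and Section~\ref{sec:layer} establishes
the jump relations. We prove Theorem~\ref{thm:smooth} in Section~\ref{sec:smooth} and
Theorem~\ref{thm:weak} in Section~\ref{sec:weak}.

\section{Setup and notation}\label{sec:setup}

Functions may be complex-valued. We write $A\lesssim B$ if $A\le CB$ for an absolute
constant $C$, and $A\simeq B$ if $A\lesssim B\lesssim A$.

\subsection{The standard sphere}
Our normalizations are those of \cite{CCWYY}. Let $dV$ be the measure defined by
$\theta\wedge d\theta$, which is twice the round measure, and let
$Z_1:=\overline{\zeta}{}^2\partial_{\zeta^1}-\overline{\zeta}{}^1\partial_{\zeta^2}$ and
$Z_{\bar1}:=\overline{Z_1}$. Then
\begin{equation}\label{eq:L}
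 L=-(Z_1Z_{\bar1}+Z_{\bar1}Z_1)+\frac12,\qquad
 \langle\nabla_bu,\nabla_b\phi\rangle=Z_1u\,Z_{\bar1}\phi+Z_{\bar1}u\,Z_1\phi .
\end{equation}
Denote the integral over $\Omega$ in \eqref{eq:weak} by $\cE(u,\phi)$. The space
$S^{1,2}(\Omega)$ consists of the $u$ with $u,Z_1u,Z_{\bar1}u\in L^2(\Omega)$, and we give
it the norm $\cE(u,\overline{u})^{1/2}$. The real and imaginary parts of $Z_1$ are Killing
fields, so the divergence theorem gives
\begin{equation}\label{eq:green}
 \cE(u,\phi)=\int_\Omega\phi\,Lu\,dV-\oint_\Sigma\phi\,\nabla_\nu u\,d\sigma,
 \qquad u,\phi\in C^\infty(\overline{\Omega}).
\end{equation}
By \cite[Theorem~2.1]{Geller}, the Green's function is
\begin{equation}\label{eq:G}
 G(\zeta,\eta)=\frac1{8\pi}\,|1-\zeta\cdot\overline{\eta}|^{-1};
\end{equation}
that is, $G(\cdot,\eta)$ is integrable and $\int_{\Sph}G(\cdot,\eta)L\phi\,dV=\phi(\eta)$
for all $\phi\in C^\infty(\Sph)$.

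\subsection{The Clifford torus}
Let $\T^2:=(\R/2\pi\Z)^2$. We parametrize the set $\{\zeta^1\zeta^2\neq0\}$ by
\[
 \Phi(x,\omega):=\frac{(e^{-x/2+i\alpha},\,e^{x/2+i\beta})}{\sqrt{2\cosh x}},
 \qquad x\in\R,\quad\omega=(\alpha,\beta)\in\T^2,
\]
and regard functions on it as functions of $(x,\omega)$. Then $\Sigma$ is $\{x=0\}$, and
$\Omega$ is $\{x>0\}$ together with the circle $\zeta^1=0$. We have
$|\zeta^2|^2-|\zeta^1|^2=\tanh x$, $2|\zeta^1\zeta^2|=\sech x$ and
$\theta=|\zeta^1|^2d\alpha+|\zeta^2|^2d\beta$, so that
$dV=\frac12\sech^2x\,dx\,d\omega$. Applying $Z_1$ to $x$, $\alpha$ and $\beta$ shows that
\[
 Z_1=-\frac{\partial_x+iY}{2\zeta^1\zeta^2},\qquad\text{where }
 Y:=|\zeta^2|^2\partial_\alpha-|\zeta^1|^2\partial_\beta .
\]
Hence $\langle\nabla_bu,\nabla_b\phi\rangle=2\cosh^2x\,(\partial_xu\,\partial_x\phi+Yu\,Y\phi)$.
It follows that $\nu=\sqrt2\,\partial_x$ and $d\sigma=d\omega/\sqrt2$ on $\Sigma$, and that
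\begin{equation}\label{eq:E}
 \cE(u,\phi)=\int_0^\infty\!\!\int_{\T^2}
 \Bigl(\partial_xu\,\partial_x\phi+Yu\,Y\phi+\frac14\sech^2x\;u\phi\Bigr)\,d\omega\,dx .
\end{equation}
Integration by parts gives, on either side of $\Sigma$,
\begin{equation}\label{eq:Lx}
 L\phi\,dV=\Bigl(-\partial_x^2\phi-Y^2\phi+\frac14\sech^2x\;\phi\Bigr)\,dx\,d\omega .
\end{equation}

As in \cite{CCWYY}, the principal value in $\cN f$ is taken by omitting the points $\eta$
whose angles differ from those of $\zeta$ by an element of the box
$B_\varepsilon:=\{|\alpha-\beta|<2\varepsilon,\ |\alpha+\beta|<2\varepsilon^2\}$, and letting
$\varepsilon\to0$. We use only that these boxes shrink to $0$ and are symmetric in $\alpha$
and $\beta$.

\subsection{Fourier analysis}
For $\xi\in\Z^2$ let $e_\xi(\omega):=e^{i\xi\cdot\omega}$, and write
$f=\sum_\xi\widehat f(\xi)e_\xi$ for the Fourier series of a function on $\Sigma$. Throughout,
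$m:=\xi_1-\xi_2$ and $n:=\xi_1+\xi_2$. Since $Ye_\xi=\frac i2(m+n\tanh x)e_\xi$, on the
$\xi$-th mode the operator in \eqref{eq:Lx} becomes $-\partial_x^2+q_\xi$, where
\[
 q_\xi(x):=\frac14\bigl[(m+n\tanh x)^2+\sech^2x\bigr]>0 .
\]

\section{The single layer potential}\label{sec:layer}

Let $\nabla_\nu^+$ and $\nabla_\nu^-$ denote the derivative $\sqrt2\,\partial_x$ at $\Sigma$,
taken from $x>0$ and from $x<0$ respectively. The derivative in \eqref{N} is $\nabla_\nu^+$.

\begin{prop}\label{prop:jump}
Let $f\in C^\infty(\Sigma)$. Then $\cS f$ is continuous on $\Sph$, its restrictions to
$\overline{\Omega}$ and to $\Sph\setminus\Omega$ are smooth, and $L\cS f=0$ off $\Sigma$. The
principal value $\cN f$ exists at every point of $\Sigma$, and
\begin{equation}\label{eq:jump}
 \nabla_\nu^\pm\cS f=\Bigl(\mp\frac12I+\cN\Bigr)f .
\end{equation}
\end{prop}

Put $g_x(\omega):=G(\Phi(x,\omega),\Phi(0,0))$. Since $G$ is invariant under rotations of the
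two coordinates,
\begin{equation}\label{eq:conv}
 \cS f(x,\omega)=\frac1{\sqrt2}\int_{\T^2}g_x(\omega')f(\omega-\omega')\,d\omega' .
\end{equation}
Complex conjugation and the exchange of $\zeta^1$ with $\zeta^2$ give
\begin{equation}\label{eq:sym}
 g_x(-\omega)=g_x(\omega),\qquad g_{-x}(\alpha,\beta)=g_x(\beta,\alpha).
\end{equation}
For $\omega\neq0$ and $x>0$, set
\[
 k_x(\omega):=\frac{g_x(\omega)-g_{-x}(\omega)}{2x},\qquad
 k_0(\omega):=\lim_{x\to0^+}k_x(\omega)=\partial_xg_x(\omega)\big|_{x=0}.
\]
Then $\cN f(\omega)=\mathrm{p.v.}\int k_0(\omega')f(\omega-\omega')\,d\omega'$. We need one
estimate for these kernels, whose proof closes the section.

\begin{Lem}\label{lem:kernel}
For $\omega=(\alpha,\beta)\in[-\pi,\pi]^2$ let $\rho(\omega):=|\omega|^2+|\alpha+\beta|$. Then
$1/\rho$ is integrable, and
\[
 g_{\pm x}(\omega)+|\omega|\,|k_x(\omega)|\lesssim\frac1{\rho(\omega)}
 \qquad\text{for }0\le x\le1,\ \omega\neq0 .
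\]
\end{Lem}

\begin{proof}[Proof of Proposition~\ref{prop:jump}]
The function $\cS f$ is smooth off $\Sigma$ because $G$ is smooth off the diagonal. It is
continuous across $\Sigma$ by \eqref{eq:conv}, Lemma~\ref{lem:kernel} and dominated
convergence. By Fubini's theorem,
\begin{equation}\label{eq:dist}
 \int_{\Sph}\cS f\,L\phi\,dV=\oint_\Sigma f\phi\,d\sigma\qquad\text{for all }\phi\in C^\infty(\Sph).
\end{equation}
In particular, $L\cS f=0$ off $\Sigma$.

\emph{Smoothness and the difference of the normal derivatives.}
By \eqref{eq:conv},
\begin{equation}\label{eq:series}
 \cS f(x,\omega)=\sum_\xi\widehat f(\xi)\,y_\xi(x)\,e_\xi(\omega),\qquad\text{where }
 y_\xi(x):=\frac1{\sqrt2}\int_{\T^2}g_x\,\overline{e_\xi}\,d\omega .
\end{equation}
Each $y_\xi$ is continuous, is real by \eqref{eq:sym}, and satisfies
$|y_\xi|\le\max_{\Sph}\cS1\lesssim1$. In \eqref{eq:dist} take $f=e_\xi$ and
$\phi=\psi(x)\overline{e_\xi}$ with $\psi\in C_c^\infty(\R)$. By \eqref{eq:Lx}, the result is
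$-y_\xi''+q_\xi y_\xi=\delta_0/\sqrt2$ in the sense of distributions. So $y_\xi$ is smooth on
$[0,\infty)$ and on $(-\infty,0]$, with
\begin{equation}\label{eq:ode}
 y_\xi''=q_\xi y_\xi\quad\text{for }x\neq0,\qquad y_\xi'(0^+)-y_\xi'(0^-)=-\frac1{\sqrt2}.
\end{equation}
On each of $[0,1]$ and $[-1,0]$ we have
$\sup|y_\xi'|\le2\sup|y_\xi|+\sup|y_\xi''|\lesssim1+|\xi|^2$. Differentiating the equation
repeatedly, we see that every derivative of $y_\xi$ is bounded there by a polynomial in
$|\xi|$. As $\widehat f$ decreases rapidly, \eqref{eq:series} may be differentiated term by
term, any number of times, on $[0,1]\times\T^2$ and on $[-1,0]\times\T^2$. Thus $\cS f$ is
smooth up to $\Sigma$ from each side, and \eqref{eq:ode} gives
\begin{equation}\label{eq:diff}
 \nabla_\nu^+\cS f-\nabla_\nu^-\cS f=-f .
\end{equation}

\emph{The mean of the normal derivatives.}
By \eqref{eq:sym}, $k_x$ changes sign when $\alpha$ and $\beta$ are exchanged. So $k_x$ has
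integral zero over $\T^2$ for $x>0$, and $k_0$ has integral zero over
$\T^2\setminus B_\varepsilon$. Fix $\omega$ and let $F(\omega'):=f(\omega-\omega')-f(\omega)$,
which is $O(|\omega'|)$. Lemma~\ref{lem:kernel} allows us to use dominated convergence twice:
\begin{align*}
 \frac12\bigl(\nabla_\nu^+\cS f+\nabla_\nu^-\cS f\bigr)(\omega)
 &=\sqrt2\lim_{x\to0^+}\frac{\cS f(x,\omega)-\cS f(-x,\omega)}{2x}
 =\lim_{x\to0^+}\int_{\T^2}k_xF\,d\omega'\\
 &=\int_{\T^2}k_0F\,d\omega'
 =\lim_{\varepsilon\to0^+}\int_{\T^2\setminus B_\varepsilon}k_0(\omega')f(\omega-\omega')\,d\omega'
 =\cN f(\omega).
\end{align*}
Together with \eqref{eq:diff}, this is \eqref{eq:jump}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Integrability follows from
$\rho\gtrsim|\alpha-\beta|^2+|\alpha+\beta|\ge|\alpha-\beta|^{2/3}|\alpha+\beta|^{2/3}$.

Let $|x|\le1$, $\zeta=\Phi(x,\omega)$, $\eta=\Phi(0,0)$ and
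$D_x:=|1-\zeta\cdot\overline{\eta}|$, so that $g_x=1/(8\pi D_x)$. We have
\[
 \zeta\cdot\overline{\eta}=a(x)e^{i\alpha}+a(-x)e^{i\beta},\qquad
 a(x):=\frac{e^{-x/2}}{2\sqrt{\cosh x}}=\frac12+O(|x|).
\]
Because $\Phi$ is a smooth embedding of the compact set $[-1,1]\times\T^2$,
\[
 D_x\ge\Real(1-\zeta\cdot\overline{\eta})=\frac12|\zeta-\eta|^2\gtrsim x^2+|\omega|^2 .
\]
Also $\Imag(\zeta\cdot\overline{\eta})=\frac12(\alpha+\beta)+O(x^2+|\omega|^2)$, whence
$|\alpha+\beta|\lesssim D_x$. So $D_x\gtrsim\rho$, which is the bound for $g_{\pm x}$.
For $0<x\le1$, expanding the squares gives
\[
 D_{-x}^2-D_x^2=2\bigl(a(-x)-a(x)\bigr)(\cos\beta-\cos\alpha)
 =O\bigl(x\,|\omega|\,|\alpha+\beta|\bigr).
\]
Therefore
\[
 |\omega|\,|k_x|=\frac{|\omega|}{16\pi x}\,\frac{|D_{-x}^2-D_x^2|}{D_xD_{-x}(D_x+D_{-x})}
 \lesssim\frac{|\omega|^2\,|\alpha+\beta|}{\rho^3}\le\frac1\rho .
\]
Letting $x\to0^+$ gives the bound for $k_0$.
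\end{proof}

\section{The classical solution}\label{sec:smooth}

By Proposition~\ref{prop:jump}, the existence part of Theorem~\ref{thm:smooth} comes down to
inverting $-\frac12I+\cN$.

\begin{prop}\label{prop:norm}
There are real numbers $N(\xi)$ with $\sup_\xi|N(\xi)|<\frac12$ such that
$\cN f=\sum_\xi N(\xi)\widehat f(\xi)e_\xi$ for all $f\in C^\infty(\Sigma)$. Consequently $\cN$
extends to every Sobolev space $W^{s,2}(\Sigma)$ with norm less than $\frac12$, and
$-\frac12I+\cN$ is invertible on each of these spaces and on $C^\infty(\Sigma)$.
\end{prop}

The proof rests on the following fact about ordinary differential equations.

\begin{Lem}\label{lem:ode}
Let $q$ be positive and continuous on $[0,\infty)$, and let $y$ be a bounded real solution of
$y''=qy$ on that half-line. If $y(0)=0$, then $y\equiv0$. Otherwise $\lambda:=-y'(0)/y(0)$
satisfies, for every $\ell>0$,
\[
 \frac1{\ell+Q^{-1}}\le\lambda\le\frac1\ell+Q,\qquad\text{where }Q:=\int_0^\ell q\,dx .
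\]
\end{Lem}

\begin{proof}
Since $(y^2)''=2(y')^2+2qy^2\ge0$, the function $y^2$ is convex. Being bounded, it is
nonincreasing. This proves the first claim, and shows that $y$ stays zero once it vanishes.
Now normalize $y(0)=1$. Then $y$ takes values in $[0,1]$, and it is nonincreasing and convex.
Convexity gives
\[
 0\le-y'(\ell)\le\frac1\ell\qquad\text{and}\qquad1-\lambda\ell\le y\le1\ \text{ on }[0,\ell].
\]
Inserting these bounds into $\lambda=-y'(\ell)+\int_0^\ell qy\,dx$, we obtain
$(1-\lambda\ell)Q\le\lambda\le\ell^{-1}+Q$, which rearranges to the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
By \eqref{eq:jump} and \eqref{eq:series}, $\cN$ is the Fourier multiplier with symbol
$N(\xi)=\bigl(y_\xi'(0^+)+y_\xi'(0^-)\bigr)/\sqrt2$. Fix $\xi$. Lemma~\ref{lem:ode} applies to
the two functions $y_\xi(\pm x)$, $x\ge0$, with potentials $q_\xi(\pm x)$. If $y_\xi(0)$ were
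zero, both would vanish identically, contradicting \eqref{eq:ode}. So we may define
$\lambda_\pm:=\mp y_\xi'(0^\pm)/y_\xi(0)$. These numbers are positive by the lemma, and
\eqref{eq:ode} gives
\begin{equation}\label{eq:symbol}
 y_\xi(0)=\frac1{\sqrt2\,(\lambda_++\lambda_-)},\qquad
 N(\xi)=\frac12\,\frac{\lambda_--\lambda_+}{\lambda_-+\lambda_+}.
\end{equation}

Let $\mu:=2+|m|+|n|^{1/2}$, and define $\ell$ by $\tanh\ell=1/\mu$. As $\mu\ge2$, we have
$\ell\simeq1/\mu$. The substitution $\tau=\tanh x$ yields
\[
 Q_\pm:=\int_0^\ell q_\xi(\pm x)\,dx
 =\frac14\int_0^{1/\mu}\Bigl(1+\frac{(m\pm n\tau)^2}{1-\tau^2}\Bigr)d\tau
 \simeq\frac1\mu\Bigl(1+m^2\pm\frac{mn}{\mu}+\frac{n^2}{3\mu^2}\Bigr).
\]
Both quadratic forms $s^2\pm st+\frac13t^2$ are positive definite. Hence, for either sign,
\[
 Q_\pm\simeq\frac{\mu^2(1+m^2)+n^2}{\mu^3}\simeq\mu,
\]
because the numerator lies between $1+m^4+n^2\simeq\mu^4$ and $2\mu^4$. Lemma~\ref{lem:ode} now
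gives
\begin{equation}\label{eq:lambda}
 \lambda_+\simeq\mu\simeq\lambda_- .
\end{equation}
So $A^{-1}\le\lambda_+/\lambda_-\le A$ for an absolute constant $A$, and \eqref{eq:symbol} shows
that $|N(\xi)|\le\frac12\frac{A-1}{A+1}$ for all $\xi$. Thus $(-\frac12+N(\xi))^{-1}$ is
bounded, and the remaining assertions follow from Parseval's identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By Proposition~\ref{prop:norm}, $-\frac12I+\cN$ is a bijection of $C^\infty(\Sigma)$, so
\eqref{eq:f} defines a smooth density $f$. By Proposition~\ref{prop:jump}, $u=\cS f$ lies in
$C^\infty(\overline{\Omega})$ and solves \eqref{N}. If $w$ is the difference of two such
solutions, then \eqref{eq:green} gives $\cE(w,\overline{w})=0$, so $w=0$.
\end{proof}

\begin{rem}
By \eqref{eq:symbol} and \eqref{eq:lambda}, the symbol $y_\xi(0)$ of $f\mapsto\cS f|_\Sigma$ is
comparable to $(1+|m|+|n|^{1/2})^{-1}$. This operator therefore maps $W^{s,2}(\Sigma)$
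boundedly to $W^{s+1/2,2}(\Sigma)$, which is the estimate used in \cite{CCWYY} to prove that
Steklov minimizers are smooth.
\end{rem}

\section{The weak solution}\label{sec:weak}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The bound for $\cN$ is part of Proposition~\ref{prop:norm}.

\emph{Existence.}
For smooth $f$, \eqref{eq:series} and the bound $|y_\xi(0)|\lesssim1$ give
$\|\cS f\|_{L^2(\Sigma)}\lesssim\|f\|_{L^2(\Sigma)}$. So, by \eqref{eq:green} and
\eqref{eq:jump},
\[
 \|\cS f\|_{S^{1,2}(\Omega)}^2
 =\oint_\Sigma\overline{\cS f}\,\Bigl(\frac12I-\cN\Bigr)f\,d\sigma
 \lesssim\|f\|_{L^2(\Sigma)}^2 .
\]
Given $h\in L^2(\Sigma)$, define $f$ by \eqref{eq:f} and choose smooth $f_j\to f$ in
$L^2(\Sigma)$. Then $\cS f_j$ is a Cauchy sequence in $S^{1,2}(\Omega)$. Its limit is $\cS f$,
since $\cS f_j\to\cS f$ at every point of $\Omega$. By \eqref{eq:green}, $\cS f_j$ satisfies
\eqref{eq:weak} with data $(-\frac12I+\cN)f_j$, and these data converge to $h$ in
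$L^2(\Sigma)$. Hence $\cS f$ satisfies \eqref{eq:weak}.

\emph{Uniqueness.}
Suppose that $w\in S^{1,2}(\Omega)$ satisfies \eqref{eq:weak} with $h=0$. Fix $\xi$, and let
$z(x)$ be the $\xi$-th Fourier coefficient of $w(x,\cdot)$. By \eqref{eq:E}, $z$ is square
integrable on bounded intervals and $z'\in L^2(0,\infty)$. Testing with
$\phi=\psi(x)\overline{e_\xi}$, where $\psi$ is smooth on $[0,\infty)$ and vanishes for large
$x$, we find
\[
 \int_0^\infty(z'\psi'+q_\xi z\psi)\,dx=0 .
\]
Thus $z''=q_\xi z$ and $z'(0)=0$. If $z(0)\neq0$, then $q_\xi>0$ forces $z'/z(0)$ to be
positive and increasing on $(0,\infty)$, which contradicts $z'\in L^2$. So $z(0)=0$, and
$z\equiv0$. Since $\xi$ was arbitrary, $w=0$.
\end{proof}

\begin{thebibliography}{CCWYY23}

\bibitem[CCWYY23]{CCWYY}
J.~S. Case, E.~Chen, Y.~Wang, P.~Yang and P.-L. Yung,
\emph{The Neumann problem on the domain in $\mathbb{S}^3$ bounded by the Clifford torus},
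Adv. Nonlinear Stud. \textbf{23} (2023), no.~1, Paper No. 20220072.

\bibitem[CS06]{CS}
N.~A. Chernyavskaya and L.~A. Shuster,
\emph{Davies--Harrell representations, Otelbaev's inequalities and properties of solutions of
Riccati equations}, arXiv:math/0605608.

\bibitem[CGS21]{CGS}
G.~Citti, G.~Giovannardi and Y.~Sire,
\emph{Schauder estimates up to the boundary on H-type groups: an approach via the double layer
potential}, arXiv:2104.08115.

\bibitem[FJR78]{FJR}
E.~B. Fabes, M.~Jodeit, Jr. and N.~M. Rivi\`ere,
\emph{Potential techniques for boundary value problems on $C^1$-domains},
Acta Math. \textbf{141} (1978), 165--186.

\bibitem[Gel80]{Geller}
D.~Geller, \emph{The Laplacian and the Kohn Laplacian for the sphere},
J. Differential Geom. \textbf{15} (1980), 417--435.

\bibitem[KPS07]{KPS}
D.~Khavinson, M.~Putinar and H.~S. Shapiro,
\emph{Poincar\'e's variational problem in potential theory},
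Arch. Ration. Mech. Anal. \textbf{185} (2007), 143--184.

\bibitem[Nhi01]{Nhieu}
D.-M. Nhieu,
\emph{The Neumann problem for sub-Laplacians on Carnot groups and the extension theorem for
Sobolev spaces}, Ann. Mat. Pura Appl. (4) \textbf{180} (2001), 1--25.

\bibitem[OV20]{OV}
T.~Orponen and M.~Villa, \emph{Sub-elliptic boundary value problems in flag domains},
arXiv:2006.08293.

\bibitem[Ver84]{Verchota}
G.~Verchota,
\emph{Layer potentials and regularity for the Dirichlet problem for Laplace's equation in
Lipschitz domains}, J. Funct. Anal. \textbf{59} (1984), 572--611.

\end{thebibliography}

\end{document}
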